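\documentclass[12pt]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,latexsym}

\title{A short proof of the spectral flow formula \\ for the signature of $J$-unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{defini}{Definition}
\newtheorem{proposi}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\BM}{{\mathbb B}}
\newcommand{\CM}{{\mathbb C}}
\newcommand{\RM}{{\mathbb R}}
\newcommand{\SM}{{\mathbb S}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\UM}{{\mathbb U}}
\newcommand{\GU}{{\mathbb G}{\mathbb U}}
\newcommand{\FU}{{\mathbb F}{\mathbb U}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Hh}{{\cal H}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\Ran}{{\rm Ran}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Sig}{{\rm Sig}}
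\newcommand{\SF}{{\rm SF}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\ess}{{\rm ess}}

\begin{document}

\maketitle

\begin{abstract}
A $J$-unitary operator with only discrete spectrum on the unit circle has a signature. By a theorem of Schulz-Baldes, this integer is a homotopy invariant and is equal to minus the spectral flow of an associated loop of unitaries. Both statements are derived here from one explicit conjugation and one finite determinant. The argument needs neither Krein stability theory nor a reduction to simple eigenvalues. As a complement, operators of equal signature are shown to be homotopic.

\vspace{.1cm}

\noindent MSCN: 47B50, 53D12, 58J30
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction and overview}

Let $\Kk$ be a separable complex Hilbert space and $J$ a self-adjoint unitary on it. The pair $(\Kk,J)$ is a Krein space, and its $J$-unitaries are the bounded invertible operators $T$ with $T^*JT=J$. One calls $T$ essentially $\SM^1$-gapped if its spectrum on the unit circle $\SM^1$ consists of isolated eigenvalues of finite algebraic multiplicity. The generalized eigenvectors of these eigenvalues span a space of finite dimension, and $\Sig(T)$ is the signature of the form $\phi^*J\psi$ on that space. Furthermore, each $J$-unitary $T$ determines a Hilbert space unitary $V(T)$ having the same fixed vectors. The main theorem of Schulz-Baldes \cite[Theorems~8 and 9]{SB} states that $\Sig$ is a well-defined homotopy invariant and that
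\begin{equation}
\label{eq-intro}
\Sig(T)\;=\;-\,\SF(\Gamma_T)\;,
\qquad
\Gamma_T\;=\;\bigl(V(e^{-\imath t}T)\bigr)_{t\in[0,2\pi]}\;,
\end{equation}
where $\SF$ is the spectral flow through $1$.

\vspace{.2cm}

The proof in \cite{SB} has several stages. The unitary $V(T)$ and its Fredholm property are obtained from Lagrangian subspaces in a doubled Krein space. The invariance of the signature is deduced from Krein's analysis of eigenvalue collisions, and the later account \cite{SV} relies on the same argument. Then $T$ is deformed into an operator with simple eigenvalues on $\SM^1$, a step for which no details are given. Finally the direction of each crossing is calculated by first order perturbation theory.

\vspace{.2cm}

The proof given here (Theorem~\ref{theo-main}) never moves an eigenvalue of $T$. Let $P$ be the Riesz projection for the spectrum on $\SM^1$ and $R=2P-\one$. The powers of $R^*R$ are $J$-unitary, and conjugation by $(R^*R)^{\frac{1}{4}}$ turns $P$ into an orthogonal projection commuting with $J$. After this conjugation, $\Gamma_T$ is the direct sum of a loop without crossings and a loop of matrices. The determinant of these matrices is a constant multiple of $e^{-\imath t\,\Sig(T)}$, and this is \eqref{eq-intro}. Jordan blocks require no separate treatment. The homotopy invariance is a consequence of \eqref{eq-intro} instead of a prerequisite, and it is obtained even for paths which are merely $\SM^1$-Fredholm.

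\vspace{.2cm}

The ingredients are classical and only their combination is claimed here. The quotient formula used for $V(T)$ is the Potapov-Ginzburg transform \cite{AI}. The polar decomposition of an involution is a basic tool of Corach, Porta and Recht \cite{CPR}, and the winding number of a determinant is Arnold's description of the Maslov index \cite{Arn}. Closest in spirit to the conjugation are the deformation of the scalar product by which Booss-Bavnbek and Zhu show that the Maslov index is independent of it \cite{BZ}, and the splitting of self-adjoint spectral flow along non-orthogonal decompositions by Hu and Wu \cite{HW}. For symplectic matrices, the link between crossings and Krein signatures belongs to the theory of Bott's splitting numbers \cite{Bot}, which Long treats by normal forms \cite{Lon}.

\vspace{.2cm}

Section~\ref{sec-Junitary} contains the two lemmas needed and Section~\ref{sec-main} the proof. Section~\ref{sec-components} is a complement on which nothing else depends. It shows that the signature labels the connected components, a question left open in \cite[Section~2.2]{SV}. Three standard properties of the spectral flow are used, and they are proved in the appendix. Thus no result of \cite{SB} is assumed, only textbook spectral theory \cite{Kat}.

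\vspace{.2cm}

\noindent {\bf Notations:} $\Pi_\pm=\frac{1}{2}(\one\pm J)$ and $\Kk_\pm=\Ran(\Pi_\pm)$; the dimensions of $\Kk_\pm$ are arbitrary unless specified; $\UM(\Kk,J)$ is the group of $J$-unitaries; the inertia $(p,q)$ of a finite dimensional subspace $\Ee$ counts the positive and negative squares of $\phi^*J\phi$ on $\Ee$, and $\Sig(\Ee)=p-q$; continuity always refers to the operator norm.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two lemmas on $J$-unitary operators}
\label{sec-Junitary}

\subsection{The unitary $V(T)$}

Let us write $T=\binom{a\;b}{c\;d}\in\UM(\Kk,J)$ as a block matrix on $\Kk_+\oplus\Kk_-$ and set
$$
A\;=\;\Pi_+T+\Pi_-\;=\;\begin{pmatrix} a & b\\ 0&\one\end{pmatrix}\;,
\qquad
B\;=\;\Pi_++\Pi_-T\;=\;\begin{pmatrix} \one & 0\\ c&d\end{pmatrix}\;.
$$

\begin{lemma}
\label{lem-V}
The operators $A$ and $B$ are invertible, and $V(T)=AB^{-1}$ is a unitary depending continuously on $T$. It satisfies
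\begin{align}
V(T)-\one & \;=\;J\,(T-\one)\,B^{-1}\;,
\label{eq-Vminus}
\\
V(e^{-\imath t}T) & \;=\;e^{-\imath t\Pi_+}\,V(T)\,e^{\imath t\Pi_-}\;.
\label{eq-Vrot}
\end{align}
\end{lemma}

\noindent {\bf Proof.} The diagonal entries of $T^*JT=J$ and $TJT^*=J$ show that $a^*a$, $aa^*$, $d^*d$ and $dd^*$ are all $\geq\one$. Hence $a$ and $d$ are invertible, and so are $A$ and $B$. Unitarity follows from $A^*A-B^*B=T^*JT-J=0$, and \eqref{eq-Vminus} from $A-B=J(T-\one)$. Replacing $T$ by $e^{-\imath t}T$ changes $A$ into $e^{-\imath t\Pi_+}A$ and $B$ into $e^{-\imath t\Pi_-}B$, which gives \eqref{eq-Vrot}.
\hfill $\Box$

\vspace{.2cm}

Multiplying out, one finds
$$
V(T)\;=\;\begin{pmatrix} a-bd^{-1}c & bd^{-1}\\ -d^{-1}c & d^{-1}\end{pmatrix}\;,
$$
so this is the unitary of \cite[Theorem~5]{SB}. By \eqref{eq-Vminus}, $V(T)-\one$ is invertible or Fredholm exactly when $T-\one$ is. The two operators even have the same kernel, because $B$ acts as the identity on $\Ker(T-\one)$.

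\subsection{Making a Riesz projection orthogonal}

Let $P_\Delta$ be the Riesz projection of $T\in\UM(\Kk,J)$ for an open and closed subset $\Delta$ of $\sigma(T)$. Then $P_\Delta^*$ is the Riesz projection of $T^*=JT^{-1}J$ for $\overline{\Delta}$. The Riesz projection of $T^{-1}$ for $\overline{\Delta}$ is that of $T$ for $\overline{\Delta}^{\,-1}$, and therefore
\begin{equation}
\label{eq-Riesz}
P_\Delta^*\;=\;J\,P_{\overline{\Delta}^{\,-1}}\,J\;.
\end{equation}
In particular, the next lemma applies to $P_\Delta$ whenever $\Delta$ is invariant under $z\mapsto\overline{z}^{\,-1}$.

\begin{lemma}
\label{lem-conj}
Let $P$ be a bounded operator with $P^2=P$ and $P^*=JPJ$. There is a continuous path $s\in[0,1]\mapsto S_s\in\UM(\Kk,J)$ with $S_0=\one$ such that $Q=S_1PS_1^{-1}$ is an orthogonal projection commuting with $J$.
\end{lemma}

\noindent {\bf Proof.} The operator $R=2P-\one$ satisfies $R^2=\one$ and $R^*=JRJ$, so it is $J$-unitary. The positive operator $G=R^*R=JRJR$ has the inverse $RJRJ$, and one reads off $JGJ=G^{-1}=RGR$. Approximating $x\mapsto x^s$ by polynomials, uniformly on $\sigma(G)\cup\sigma(G^{-1})$, one obtains
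$$
J\,G^s\,J\;=\;G^{-s}\;=\;R\,G^s\,R\;,\qquad s\in\RM\;.
$$
By the first equality, $S_s=G^{\frac{s}{4}}$ is $J$-unitary. By the second, the involution $S_1RS_1^{-1}=2Q-\one$ is equal to $R\,(R^*R)^{-\frac{1}{2}}$. It is thus unitary and hence self-adjoint. It is also $J$-unitary, and a unitary which is $J$-unitary commutes with $J$.
\hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Essentially $\SM^1$-gapped $J$-unitaries}

\subsection{The signature as a spectral flow}
\label{sec-main}

The following notions are those of \cite{SB}. A normal eigenvalue is an isolated point of the spectrum whose Riesz projection has finite rank.

\begin{defini}
Let $T\in\UM(\Kk,J)$.

\vspace{.1cm}

\noindent {\rm (i)} $T$ belongs to the set $\FU(\Kk,J)$ of $\SM^1$-Fredholm operators if $T-z\one$ is Fredholm for each $z\in\SM^1$.

\vspace{.1cm}

\noindent {\rm (ii)} $T$ belongs to the set $\GU(\Kk,J)$ of essentially $\SM^1$-gapped operators if all points of $\sigma(T)\cap\SM^1$ are normal eigenvalues.

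\vspace{.1cm}

\noindent {\rm (iii)} For $T\in\GU(\Kk,J)$, choose $h>0$ such that the spectrum in the annulus $\{e^{-h}\leq|z|\leq e^h\}$ consists of normal eigenvalues, none of them on the boundary. Let $P_=$ be the Riesz projection for this part of the spectrum and $\Ee_==\Ran(P_=)$. Then $\Sig(T)=\Sig(\Ee_=)$.
\end{defini}

By compactness, the eigenvalues in (ii) and (iii) are finite in number, and every sufficiently small $h$ is allowed. For $z\in\SM^1$, the operator $T-z\one$ is invertible on the subspace $\Ker(P_=)$ of finite codimension, so that $\GU(\Kk,J)\subset\FU(\Kk,J)$. For $T\in\FU(\Kk,J)$, all $V(e^{-\imath t}T)-\one$ are Fredholm by \eqref{eq-Vminus}. Hence the loop $\Gamma_T$ in \eqref{eq-intro} has a spectral flow. Proposition~\ref{prop-SF} in the appendix states that this integer is locally constant in the loop, that it ignores direct summands without crossings, and that for matrices it is the winding number of the determinant. As $\Gamma_T$ depends continuously on $T$ by \eqref{eq-Vrot},
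\begin{equation}
\label{eq-locconst}
T\in\FU(\Kk,J)\;\mapsto\;\SF(\Gamma_T)\in\ZM
\quad\mbox{is locally constant.}
\end{equation}

\begin{theo}
\label{theo-main}
For every $T\in\GU(\Kk,J)$ and every allowed choice of $h$,
$$
\Sig(T)\;=\;-\,\SF(\Gamma_T)\;.
$$
The signature is independent of $h$ and locally constant on $\GU(\Kk,J)$, hence a homotopy invariant. Two operators in $\GU(\Kk,J)$ have the same signature as soon as they are joined by a path in $\FU(\Kk,J)$.
\end{theo}

\noindent {\bf Proof.} Due to \eqref{eq-Riesz}, Lemma~\ref{lem-conj} applies to $P=P_=$. The operators $T_s=S_sTS_s^{-1}$ are $J$-unitary and similar to $T$. They therefore lie in $\GU(\Kk,J)$, and $\SF(\Gamma_T)=\SF(\Gamma_{T_1})$ by \eqref{eq-locconst}.

The orthogonal projection $Q$ commutes with both $J$ and $T_1$. Thus $\Kk=\Ran(Q)\oplus\Ker(Q)$ is an orthogonal sum of two Krein spaces, with respect to which
$$
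T_1\;=\;T'\oplus T''\;,
\qquad
V(e^{-\imath t}T_1)\;=\;V(e^{-\imath t}T')\oplus V(e^{-\imath t}T'')\;.
$$
The operator $T''$ is similar to the restriction of $T$ to $\Ker(P_=)$ and has no spectrum on $\SM^1$. By \eqref{eq-Vminus}, $1$ is never in the spectrum of the second summand, which therefore does not contribute to the spectral flow. The first summand acts on $\Ran(Q)=S_1\Ee_=$. As $S_1$ is $J$-unitary, this space has the same inertia $(p,q)$ as $\Ee_=$. Hence $\Pi_+$ and $\Pi_-$ have ranks $p$ and $q$ on it, and \eqref{eq-Vrot} gives
$$
\det V(e^{-\imath t}T')\;=\;e^{-\imath t(p-q)}\,\det V(T')\;.
$$
The winding number is $-(p-q)=-\Sig(\Ee_=)$, which proves the formula. Its right hand side does not involve $h$, and the remaining claims follow from \eqref{eq-locconst}.
\hfill $\Box$

\vspace{.2cm}

\noindent {\bf Remark} The same argument determines each crossing separately. Let $P$ be the Riesz projection for a single eigenvalue $\lambda=e^{\imath\tau}\in\SM^1$. The crossing times of $\Gamma_{T_s}$ are independent of $s$. In the notation of the appendix, the weight of the crossing at $\tau$ is
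$$
N\bigl(V(e^{-\imath(\tau+\epsilon)}T_s),\alpha\bigr)\;-\;N\bigl(V(e^{-\imath(\tau-\epsilon)}T_s),\alpha\bigr)\;,
$$
where the cut $\alpha$ and $\epsilon>0$ can be chosen locally constant in $s$. This weight does not depend on $s$, because neither $1$ nor $e^{\imath\alpha}$ is in the spectrum of the two unitaries. Now $\Gamma_{T''}$ has no crossing at $\tau$ and $\Gamma_{T'}$ has no other one. The weight is thus $-\Sig(\Ran(P))$, whatever the Jordan structure of $\lambda$.
\hfill $\diamond$

\vspace{.2cm}

\noindent {\bf Example} The following is the exponential version of an example in \cite{SV}. For a Fredholm operator $f:\Kk_+\to\Kk_-$, set
$$
T_f\;=\;\exp\begin{pmatrix} 0 & f^*\\ f & 0\end{pmatrix}\;.
$$
The exponent is self-adjoint, Fredholm and anticommutes with $J$. Hence $T_f$ is a positive element of $\GU(\Kk,J)$, and for small $h$ one has $\Ee_==\Ker(f)\oplus\Ker(f^*)$. Thus $\Sig(T_f)=\Ind(f)$, and every integer is a signature if both $\Kk_\pm$ are infinite dimensional.
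\hfill $\diamond$

\subsection{The connected components}
\label{sec-components}

The analog of the next result for $J$-hermitian operators is proved in \cite{SV}, and the first step below is modeled on that proof.

\begin{theo}
\label{theo-comp}
Let $\Kk_+$ and $\Kk_-$ be infinite dimensional. Then the sets $\Sig^{-1}(\{n\})$, $n\in\ZM$, are path connected and are the connected components of $\GU(\Kk,J)$.
\end{theo}

\noindent {\bf Proof.} These sets are open in $\GU(\Kk,J)$ by Theorem~\ref{theo-main} and non-empty by the example, so only path connectedness has to be shown. Let us first recall why $\UM(\Kk,J)$ is path connected for any Krein space. If $S$ is $J$-unitary, then $J(S^*S)J=(S^*S)^{-1}$, so that all powers $|S|^s$ are $J$-unitary as in Lemma~\ref{lem-conj}. The path $S|S|^{-s}$ joins $S$ to a unitary commuting with $J$, and the unitary groups of $\Kk_\pm$ are path connected. The polar decomposition likewise shows that the invertible operators on a Hilbert space form a path connected group.

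\vspace{.1cm}

Let now $\Sig(T)=n$. As in the proof of Theorem~\ref{theo-main}, one may suppose $T=T'\oplus T''$. The matrix $T'$ can be deformed into any other element of $\UM(\Ran(Q),J)$ without $T$ leaving $\GU(\Kk,J)$. Let us choose a matrix $T_f$ as in the example, with $f$ of maximal rank. After this, and for small $h$, the space $\Ee_=$ has dimension $|n|$, and on it $T=\one$ and $J=\eta\one$, where $\eta$ is the sign of $n$.

\vspace{.1cm}

Let $P_<$ and $P_>$ be the Riesz projections for the spectrum inside and outside of $\SM^1$, with ranges $\Ee_<$ and $\Ee_>$. By \eqref{eq-Riesz}, $P_<^*=JP_>J$. Therefore both ranges are infinite dimensional, and each is $J$-orthogonal to itself and to $\Ee_=$. Choose unitaries $\Phi_<:\Hh\to\Ee_<$ and $\Phi_=:\CM^{|n|}\to\Ee_=$, where $\Hh=\ell^2$, and view them as maps into $\Kk$. Then $\Phi_<^*J$ maps $\Kk$ onto $\Hh$, with kernel $J\,\Ker(P_<^*)=\Ker(P_>)$. Its restriction to $\Ee_>$ thus has a bounded inverse $\Phi_>$. The operator $M=(\Phi_<,\Phi_=,\Phi_>)$ from $\Hh\oplus\CM^{|n|}\oplus\Hh$ to $\Kk$ is invertible and satisfies
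$$
M^*JM\;=\;\begin{pmatrix} 0&0&\one\\ 0&\eta\one&0\\ \one&0&0\end{pmatrix}\;,
\qquad
M^{-1}TM\;=\;\begin{pmatrix} x&0&0\\ 0&\one&0\\ 0&0&y\end{pmatrix}\;.
$$
Here $x$ is invertible with spectral radius less than $1$, and the $J$-unitarity of $T$ means $y=(x^*)^{-1}$. Conversely, every such $x$ defines an element of $\GU(\Kk,J)$ in this way.

\vspace{.1cm}

Let $x_s$ be a path of invertibles from $x$ to $\one$, and choose $\epsilon\in(0,1)$ with $\epsilon\|x_s\|<1$ for all $s$. Scale $x$ down to $\epsilon x$, follow $\epsilon x_s$ to $\epsilon\one$, and scale to $\frac{1}{2}\one$. The spectral radius stays below $1$, so $T$ is homotopic to $M\,\diag(\frac{1}{2},1,2)\,M^{-1}$. A second operator of signature $n$ leads to the same expression with some $\widetilde{M}$ for which $\widetilde{M}^*J\widetilde{M}=M^*JM$. The two expressions are conjugate by $\widetilde{M}M^{-1}\in\UM(\Kk,J)$, and hence homotopic in $\GU(\Kk,J)$.
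\hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix

\section{Reminders on the spectral flow of loops}

This appendix follows the approach of Phillips \cite{Phi}, see also \cite{DSW}. Let $\UM_\ess$ be the set of unitaries $u$ on a given Hilbert space for which $u-\one$ is Fredholm, that is, $1\notin\sigma_\ess(u)$. Let us call $\alpha\in(0,\pi)$ a cut for $u$ if $e^{\pm\imath\alpha}\notin\sigma(u)$ and the spectral projection for the arc $\{e^{\imath\theta}\,|\,|\theta|\leq\alpha\}$ has finite rank. Every $u\in\UM_\ess$ has arbitrarily small cuts. Let $N(u,\alpha)$ be the number of eigenvalues $e^{\imath\theta}$ with $0\leq\theta\leq\alpha$, counted with multiplicity. The spectral projection for an arc with end points outside of the spectrum depends continuously on $u$, so its rank is locally constant. Hence a cut remains a cut under small perturbations, and for two cuts $\alpha$ and $\beta$
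\begin{equation}
\label{eq-cuts}
u\;\mapsto\;N(u,\alpha)-N(u,\beta)\quad\mbox{is locally constant.}
\end{equation}

For a continuous loop $\gamma=(u_t)_{t\in[0,2\pi]}$ in $\UM_\ess$, compactness provides $0=t_0<\ldots<t_m=2\pi$ and numbers $\alpha_j$ which are cuts for all $u_t$ with $t\in[t_{j-1},t_j]$. With $\alpha_{m+1}=\alpha_1$, the spectral flow is
\begin{align}
\SF(\gamma) & \;=\;\sum_{j=1}^m\bigl(N(u_{t_j},\alpha_j)-N(u_{t_{j-1}},\alpha_j)\bigr)
\label{eq-SF1}
\\
& \;=\;\sum_{j=1}^m\bigl(N(u_{t_j},\alpha_j)-N(u_{t_j},\alpha_{j+1})\bigr)\;.
\label{eq-SF2}
\end{align}
The sum \eqref{eq-SF1} is unchanged by refining the partition and, due to \eqref{eq-cuts}, by changing a cut. It is thus well-defined. The function $t\mapsto N(u_t,\alpha_j)$ can only jump at crossings, namely times with $1\in\sigma(u_t)$. Its change across an isolated crossing is the net number of eigenvalues passing counterclockwise through $1$. For loops with finitely many crossings, such as $\Gamma_T$ with $T\in\GU(\Kk,J)$, one therefore recovers the crossing count of \cite[Appendix~E]{SB}.

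\begin{proposi}
\label{prop-SF}
Let $\gamma=(u_t)_{t\in[0,2\pi]}$ be a continuous loop in $\UM_\ess$.

\vspace{.1cm}

\noindent {\rm (i)} All loops which are uniformly close enough to $\gamma$ have the same spectral flow as $\gamma$.

\vspace{.1cm}

\noindent {\rm (ii)} If $u_t=u_t'\oplus u_t''$ and $1\notin\sigma(u''_t)$ for all $t$, then $\SF(\gamma)$ is the spectral flow of $t\mapsto u'_t$.

\vspace{.1cm}

\noindent {\rm (iii)} In finite dimension, $\SF(\gamma)$ is the winding number of $t\mapsto\det(u_t)$.
\end{proposi}

\noindent {\bf Proof.} (i) Nearby loops admit the same partition and cuts, and each term of \eqref{eq-SF2} is locally constant by \eqref{eq-cuts}. (ii) By compactness, some arc around $1$ contains no spectrum of any $u''_t$, and the cuts can be chosen in this arc. (iii) Let $\Theta(u)$ be the sum of the eigenphases of $u$ taken in $[0,2\pi)$. Then $\Theta(u_t)+2\pi N(u_t,\alpha_j)$ is the sum of the eigenphases taken in $(\alpha_j,\alpha_j+2\pi]$, and hence is a continuous argument of $\det(u_t)$ on $[t_{j-1},t_j]$. When its increments are summed over $j$, the terms $\Theta$ cancel and $2\pi\,\SF(\gamma)$ remains by \eqref{eq-SF1}.
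\hfill $\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
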